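\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Optimal Memory Reallocation for Tiny Objects:\\ The Lending Allocator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an allocator that stores variable-size objects, each of size at most $\epsilon^4M$, in a memory of size $M$ at load factor $1-\epsilon$, with \emph{constant} expected reallocation overhead per insertion or deletion. The overhead is also constant with probability $1-2^{-\Omega(1/\epsilon)}$. The best previous bound for such objects, due to Kuszmaul, was $O(\log\epsilon^{-1})$ in expectation. We also give a deterministic allocator whose overhead is $O(\log\epsilon^{-1})$ on \emph{every} update. Each result proves a conjecture of Jin that tiny objects admit polylogarithmic overhead with high probability.
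\end{abstract}

\section{Introduction}

In the \defn{memory reallocation problem} \cite{NT01,BFFFG17,Kus23,FKSW24}, objects of various sizes are inserted and deleted over time, and an allocator must keep the live objects in disjoint intervals of a memory of size $M$. The live objects never have total size more than $(1-\epsilon)M$. The allocator may move objects, and the \defn{overhead} of an update is the total size moved, counting the updated object itself, divided by the size of the updated object. Some movement is necessary: without it, the best possible load factor is $O(1/\log M)$ \cite{Rob74,LNO96}.

A folklore allocator has overhead $O(\epsilon^{-1})$ on every update. In 2023, Kuszmaul \cite{Kus23} achieved expected overhead $O(\log\epsilon^{-1})$ for \defn{tiny} objects, meaning objects of size at most $\epsilon^4M$. For unrestricted sizes, Farach-Colton, Kuszmaul, Sheffield, and Westover \cite{FKSW24} achieved expected overhead $\tilde O(\epsilon^{-1/2})$, which Jin \cite{Jin26} improved to $O(\log^4\epsilon^{-1}(\log\log\epsilon^{-1})^2)$.

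Jin also proved two lower bounds for unrestricted sizes: the expected overhead must be $\Omega(\log\epsilon^{-1})$, and subpolynomial overhead cannot be achieved with high probability in $\epsilon^{-1}$. Both proofs use large objects, so they leave two questions about tiny ones. The first is whether polylogarithmic overhead is possible with high probability. Jin conjectured that it is \cite[Section 6]{Jin26}. The second is whether Kuszmaul's logarithm is needed at all.

There is some evidence that it should be. It is optimal among strongly history-independent allocators \cite{Kus23,LLYZ23}. It also has a simple heuristic explanation. An inserted object displaces smaller objects, which displace still smaller ones. If the displaced objects are typical, then each round only halves the total size of the objects that remain to be displaced, and the process ends when this total reaches about $\epsilon M$.

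\paragraph{This paper: Constant overhead for tiny objects.}
We show that the logarithm can be removed, both in expectation and with high probability. Throughout the paper, $c=2^{-25}$; we have not optimized this constant.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0<\epsilon\le1/2$ and $\lambda\ge\log\epsilon^{-1}$, and suppose that every object has size at most $c\epsilon^3M/\lambda$. There is a randomized allocator such that, on any oblivious update sequence with load factor $1-\epsilon$, every update has expected overhead $O(1)$, and has overhead at most $3$ with probability at least $1-2^{-\lambda}$.
\end{theorem}

Our second result uses no randomness, and so holds against adaptive adversaries.

\begin{theorem}[Worst-Case Overhead]\label{thm:det}
Let $0<\epsilon\le1/2$, and suppose that every object has size at most $c\epsilon^3M/\log\epsilon^{-1}$. There is a deterministic allocator for load factor $1-\epsilon$ in which every insertion has overhead $O(\log\epsilon^{-1})$ and every deletion has overhead at most $3$.
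\end{theorem}

The hidden constants are absolute. If $c/\epsilon\ge\log\epsilon^{-1}$, then both theorems apply to all tiny objects, with $\lambda=c/\epsilon$ in the first. Otherwise $\epsilon=\Omega(1)$, and the folklore allocator already has constant worst-case overhead. Thus each theorem proves Jin's conjecture, and Theorem~\ref{thm:main} shows that the optimal expected overhead for tiny objects is $\Theta(1)$.

The difficulty in both theorems is that the number of distinct size scales is not bounded in terms of $\epsilon$. With few scales, one can give each size its own pages, and fill each hole with an object of the same size. With many scales, objects of very different sizes must share pages.

To prove Theorem~\ref{thm:main}, we sort the objects by size and cut the sorted list into groups of total size about $\epsilon M$. A hole in one group's pages is filled with objects that are \emph{lent} by the next smaller group. A group lends from one page at a time, so scattered holes turn into whole free pages in a single step. A lent object may itself be deleted, and this could start a chain of loans from ever more distant groups. We prevent this by having each group lend in decreasing order of size. The group can then always replace a deleted loan itself. As a result, only neighboring groups interact, and a group needs to be rebuilt only after its neighborhood has received enough updates to pay for the rebuild.

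To prove Theorem~\ref{thm:det}, we first give a potential function that bounds the displacement process described above in the worst case. For power-of-two sizes, with no upper bound on the sizes, this gives overhead at most $1+\ln\epsilon^{-1}$. We then handle general sizes by clearing space for pages a little at a time.

\paragraph{Related work.}
Naor and Teague \cite{NT01} studied reallocation under history independence, and Bender et al.\ \cite{BFFFG17} studied it with unknown movement costs. For power-of-two sizes, Kuszmaul \cite{Kus23} gave a randomized allocator with expected overhead $O(\log\epsilon^{-1})$, and Jin \cite{Jin26} observed that this bound also holds with high probability.

Several of our ingredients are borrowed. Storing each size class in its own slabs, and filling a hole with the last object of its class, is standard \cite{Bon94,CKP08}. The closest precedent for lending is the substitution strategy of \cite{FKSW24}, which replaces a deleted object by one of nearly the same size, drawn from a supply that is rebuilt at random times. The pullback chains of Krapivin and Kuszmaul \cite{KK26} likewise fill holes in a hash table so that free space collects in a known place. Our groups form a simple weighted variant of a history-independent dynamic partition \cite{BFGK24}. Finally, clearing an aligned block by recursively evicting its contents is the usual way to defragment a buddy system \cite{Kno65,DCC05}; our contribution there is the rule for choosing the block.

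\section{Preliminaries}

Sizes and addresses are integers, and $\log$ denotes $\log_2$. The \defn{mass} of a set of objects is its total size. Memory starts empty, and the live mass $L$ is always at most $(1-\epsilon)M$. An update sequence is \defn{oblivious} if it is fixed in advance. As in \cite{Jin26}, an update of size $s$ has overhead $1+m/s$, where $m$ is the mass of the other objects whose addresses change. Only the addresses before and after the update matter, so we may lift objects out of memory in the middle of an update. The allocator's computation and bookkeeping are not charged.

\paragraph{Size classes and slabs.}
Let $Q$ be the power of two with $64/\epsilon\le Q<128/\epsilon$. Note that $7\le\log Q\le8\log\epsilon^{-1}$. We round each size $s\in[2^j,2^{j+1})$ up to a multiple of $\max\{1,2^j/Q\}$. This increases $s$ by a factor of at most $1+1/Q$, and never takes it past a power of two. A \defn{class} consists of the objects with a given rounded size. Each range $(2^{j-1},2^j]$ contains at most $Q$ classes.

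A class with rounded size $u$ can be stored in \defn{slabs} of any fixed length $\ell\ge Qu$. Each slab has $\lfloor\ell/u\rfloor$ slots. If the class has $n$ objects, then they occupy the first $n$ slots of as few slabs as possible. An insertion uses the next slot, and a deletion moves the last object into the vacated slot. Both have overhead at most $3$. Since $(1+1/Q)/(1-1/Q)\le1+3/Q$,
\begin{equation}\label{eq:slab}
\text{total length of a class's slabs}\;\le\;(1+3/Q)\cdot(\text{mass of the class})+\ell.
\end{equation}

\paragraph{Timers.}
A \defn{timer} with period $\tau$ is a counter that starts at a uniformly random real number in $[0,\tau)$, and that \defn{rings} whenever it reaches or passes a new multiple of $\tau$. If the sequence of advances is independent of the starting value, then an advance by $s\le\tau$ rings with probability $s/\tau$. The total advance since the previous ring (or since the start), including the current advance $s$, is always less than $\tau+s$.

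\section{Paper Outline}

Sections~\ref{sec:lending} and~\ref{sec:general} prove Theorem~\ref{thm:main}. Section~\ref{sec:lending} presents the lending allocator under the assumption that all sizes are powers of two. Section~\ref{sec:general} removes this assumption and obtains the high-probability guarantee.

Sections~\ref{sec:potential} and~\ref{sec:deamortize} prove Theorem~\ref{thm:det}, and can be read independently of the two preceding sections. Again, the first treats power-of-two sizes and the second treats general sizes.

\section{The Lending Allocator}\label{sec:lending}

In this section and the next, let $\Lambda=\max\{\lceil\lambda\rceil,\log Q\}$, let $P$ be the largest power of two that is at most $M/(\Lambda Q^2)$, and set
\[
\sigma=P/Q,\qquad h=\lfloor M/Q\rfloor.
\]
Since $7\le\Lambda\le8\lambda$, we have $\sigma>M/(2\Lambda Q^3)\ge c\epsilon^3M/\lambda$. Thus every object has size at most $\sigma$, and we may assume that $\sigma\ge1$. We will also use the bounds $QP\le M/(7Q)$ and $h\ge M/(2Q)\ge QP$.

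A \defn{page} is an interval of length $P$. For now, we assume that pages can be acquired and released freely. We call the things being stored \defn{items}, since they will later be slabs rather than objects.

\begin{proposition}\label{prop:lending}
Consider an oblivious sequence of insertions and deletions of items whose sizes are powers of two in $[1,\sigma]$, and whose live mass $W$ never exceeds $M$. The items can be stored in pages so that:
\begin{enumerate}
\item after every update, the pages in use have total length at most $W+6M/Q$;
\item for any fixed run of consecutive updates with total size $S$, the expected mass moved during the run is $O(S+h)$.
\end{enumerate}
\end{proposition}

\subsection{Partitioning the Items into Groups}

Sort the live items by increasing size, breaking ties by insertion time, and replace each item of size $s$ by $s$ consecutive \defn{atoms}. When an item is inserted, each of its atoms is \defn{marked} independently with probability $1/h$. An atom is a \defn{separator} if it is marked, it has at least $h$ predecessors, and its $h$ nearest predecessors are unmarked.

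Cut the sequence of atoms just before each separator. The pieces are the \defn{groups}, and an item belongs to the group that contains its first atom. We write $G^-$ and $G^+$ for the groups just before and just after a group $G$. Every group but the last has at least $h$ atoms, so its items have mass at least $h-\sigma$. There are at most $M/h+1\le3Q$ groups.

Call an update \defn{disruptive} if it changes the set of separators. An update to an item $z$ cannot change the status of an atom that lies before $z$, or of one that lies more than $h$ atoms after $z$. Define the \defn{zone} of the update to run from the last separator before $z$ up to, but not including, the first separator more than $h$ atoms after $z$. If either separator does not exist, the zone runs to that end of the sequence. Groups outside the zone are unaffected by the update.

\begin{lemma}\label{lem:groups}
Fix an update to an item $z$ of size $s$.
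\begin{enumerate}
\item If $G$ is the group containing $z$, then the expected mass of $G\cup G^-$ is $O(h)$.
\item If $Z$ is the number of atoms in the zone, then $\E[(Z+h)\cdot\mathbf 1_{\mathrm{disruptive}}]=O(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a window of $2h$ consecutive atoms. Each atom in its second half is a separator with probability $\frac1h(1-\frac1h)^h\ge\frac1{4h}$. These $h$ events are disjoint, and they depend only on marks inside the window. So disjoint windows have separators in their second halves independently, each with probability at least $1/4$.

Now condition on the marks of $z$ and of all atoms within distance $h$ of $z$. Dividing the remaining atoms into windows, we see that the expected distance from $z$ to the second separator among them, in either direction, is $O(h)$. (If the sequence ends first, we measure to its end.) This proves the first claim, and shows that $Z$ has conditional expectation $O(h)$.

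The marks that we conditioned on determine whether the update is disruptive. It therefore remains to show that this has probability $O(s/h)$. Let $X$ and $X'$ be the atom sequences with and without $z$. Some atom of $z$ is marked with probability at most $s/h$. Suppose that none is. Then every separator of $X'$ is a separator of $X$. If an atom $a$ is a separator of $X$ but not of $X'$, then $a$ is marked, $a$ is among the $h$ atoms following $z$, and one of the following holds.
\begin{itemize}
\item The atom $a$ has at least $h$ predecessors in $X$ but not in $X'$. There are at most $s$ such atoms, so this case has probability at most $s/h$.
\item Some marked atom is among the $h$ nearest predecessors of $a$ in $X'$ but not in $X$. There are at most $s$ candidates for each $a$, so this case has probability at most $h\cdot\frac1h\cdot\frac sh$.
\end{itemize}
The update is thus disruptive with probability at most $3s/h$.
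\end{proof}

\subsection{Data Structure Description}

\paragraph{The layout.}
Each group $G$ has a \defn{home}, which consists of two lists of pages, the \defn{stock} and the \defn{annex}. To \defn{append} an item to a list, we place it just after the position of the previously appended item, starting a new page if it does not fit.

Each item of $G$ is either a \defn{native}, stored in the home of $G$, or a \defn{guest}, stored in the home of $G^+$. Certain intervals left by deleted natives are designated as \defn{vacancies}. We maintain the following invariant.

\begin{quote}
\textbf{The Tiling Invariant:} Every guest lies in a vacancy. Unless $G$ is the first group, every vacancy in the home of $G$ is exactly covered by guests from $G^-$.
\end{quote}

\paragraph{Lending.}
At most one stock page of each group is \defn{open}. The procedure $\textsc{Lend}(G)$ removes and returns the first native in the open page of $G$. An open page is released as soon as it has no natives.

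If no page is open, then $\textsc{Lend}(G)$ first examines, in order, the stock pages that it has not examined before. It \defn{skips} each page whose natives have mass less than $P/2$, and it opens the first page that it does not skip. When a page is opened, its guests are appended to the annex of $G^-$, where they become natives, and its vacancies cease to be vacancies.

The procedure $\textsc{Fill}(I,G)$ calls $\textsc{Lend}(G)$ repeatedly, placing the returned items from left to right in the empty interval $I$ until $I$ is full.

\paragraph{Rebuilding.}
To \defn{rebuild} one or more consecutive groups, we do the following.
\begin{enumerate}
\item Append the guests in the first of their homes to the annex of the preceding group.
\item Lift out all items of these groups, including those that are guests, and release their homes.
\item For each of the groups, append its items in order of decreasing size to a new stock. Its annex starts empty.
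\item If the last of the groups, $G$, has a successor, then call $\textsc{Fill}(I,G)$ for each vacancy $I$ in the home of $G^+$.
\end{enumerate}

\paragraph{Insertions and deletions.}
A disruptive update is handled entirely by rebuilding its zone, using the old groups in steps 1--2 and the new groups in steps 3--4. We regard all of the zone's groups as newly created. Each group receives a fresh timer with period $h/8$ when it is created.

Now consider a non-disruptive update to an item $z$ of size $s$ in a group $G$. An insertion appends $z$ to the annex of $G$. A deletion frees an interval $I$, and there are three cases.
\begin{itemize}
\item If $z$ is a guest, we call $\textsc{Fill}(I,G)$.
\item If $z$ is a native outside the open page, then $I$ becomes a vacancy, and we call $\textsc{Fill}(I,G^-)$ if $G^-$ exists.
\item If $z$ is a native in the open page, we leave $I$ empty.
\end{itemize}
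Finally, we advance the timers of $G$ and $G^-$ by $s$, and we rebuild each group whose timer rings.

\subsection{Analysis}

Since a group's last rebuild, the updates that advance its timer (including the current one) have total size at most $h/8+\sigma\le h/7$. Every vacancy in its home was created by such an update. Hence
\begin{equation}\label{eq:vac}
\text{the vacancies in any one home have total length at most }h/7.
\end{equation}

\begin{lemma}[Correctness]\label{lem:correct}
Every call to $\textsc{Lend}$ finds an item, and every call to $\textsc{Fill}$ covers its interval exactly. Hence the Tiling Invariant holds after every update.
\end{lemma}

\begin{proof}
Consider a call to $\textsc{Fill}(I,G)$. Between rebuilds, $G$ lends its items in order of non-increasing size. The interval $I$ was occupied either by an item of $G^+$, or by an item that $G$ has lent since its last rebuild. In both cases $|I|$ is a power of two, and we claim that every item lent by the call has size at most $|I|$. In the second case, this follows from the lending order. In the first case, $I$ is a vacancy created during the lifetime of $G^+$. The separator that begins $G^+$ is fixed throughout this lifetime, and the size of the item containing it is at most $|I|$ and at least the size of every item of $G$. This proves the claim. It follows that the unfilled length of $I$ is always a multiple of the size of the next item, so the call never overshoots.

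Now suppose that $\textsc{Lend}(G)$ finds no item. Since $G$ is not the last group, its stock had mass at least $h-\sigma$ when it was built. Each of those items has since been lent, deleted from the stock, or skipped along with its page. We bound the three amounts.

The rebuild itself lent mass at most $h/7$, by \eqref{eq:vac}. Each later call to $\textsc{Fill}(I,G)$ was caused by a deletion of size $|I|$ that advances the timer of $G$. So the lent mass is at most $2h/7$. The deleted mass is at most $h/7$. A skipped page, other than the last stock page, initially held mass more than $P-\sigma$. It must therefore have lost more than $P/4$ to deletions, and it held natives of mass less than $P/2$ when it was skipped. So the skipped mass is at most $2h/7+P$. The total is at most $5h/7+P<h-\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lending}]
We begin with space. In each home, set aside the open page and the last page of each list. Over all groups, these pages have total length at most $9QP\le2M/Q$. Natives are lent only from open pages. So, in every other page, a length of more than $P-\sigma=(1-1/Q)P$ is covered by natives and vacancies. By the Tiling Invariant and \eqref{eq:vac}, the natives and vacancies of all homes have total length at most $W+h$. The pages therefore have total length at most
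\[
\frac{W+h}{1-1/Q}+\frac{2M}{Q}\le W+\frac{6M}{Q}.
\]

Next we bound the mass moved during a run of total size $S$. There are three sources of movement.

\emph{Appending inserted items, and filling holes outside of rebuilds.} This moves mass at most $S$.

\emph{Rebuilds.} By \eqref{eq:vac}, rebuilding groups of total mass $m$ moves mass $O(m+h)$. (The pages opened in step 4 are new, so they have no guests.) We charge an additional $P$ for each group that is rebuilt. There are $O(1+m/h)$ such groups, so the charge is still $O(m+h)$.

Fix an update of size $s$. By the second part of Lemma~\ref{lem:groups}, the expected charge for a disruptive rebuild is $O(s)$. For the other rebuilds, condition on all of the marks. This fixes the groups at all times, and hence the advances of every timer. Each of the two relevant timers then rings with probability at most $8s/h$. By the first part of Lemma~\ref{lem:groups}, the expected charge is $O(s/h)\cdot O(h)=O(s)$. The expected total over the run is $O(S)$.

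\emph{Opening pages outside of rebuilds.} Each opening moves mass at most $P$. For each group, cut the run into stretches at the rebuilds of that group. Between two consecutive openings in a stretch, natives of mass at least $P/2$ are lent or deleted from the open page. Outside of rebuilds, the run lends mass at most $S$ and deletes mass at most $S$. So there are at most $4S/P$ openings, plus one per stretch. A stretch that begins with a rebuild has already been charged $P$. There are at most $3Q$ other stretches. The remaining cost is thus at most $4S+3QP=O(S+h)$.
\end{proof}

\section{Supporting Arbitrary Sizes}\label{sec:general}

We now prove Theorem~\ref{thm:main}. Set $b=M/Q$ and $\theta=\sigma/2^\Lambda$. An object is \defn{coarse} if its size exceeds $\theta$, and \defn{fine} otherwise. The first $\lceil2b\rceil$ cells of memory form a \defn{buffer}, and the rest of memory is divided into pages. A page that is acquired during an update is given its address at the end of the update.

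\paragraph{Coarse objects.}
There are at most $\Lambda Q$ coarse classes. Each uses whole pages as its slabs.

\paragraph{Fine objects.}
A fine class with rounded size in $(2^{j-1},2^j]$ uses slabs of length $Q2^j\le Q\theta\le\sigma$. These slabs are the items of a lending allocator. Taking one slab from every fine class gives a total length of at most
\begin{equation}\label{eq:oneslab}
\sum_{2^j\le\theta}Q\cdot Q2^j\le2Q^2\theta\le2P.
\end{equation}

Fine updates are processed in batches. An inserted fine object is placed at the next unused position of the buffer, and a deleted fine object simply leaves a hole. Each fine update advances a timer with period $b$ by its size. When the timer rings, the batch ends and we perform a \defn{flush}. A batch has total size at most $b+\theta\le2b$, so the buffer never overflows.

A flush proceeds as follows. Suppose that a class has $k$ slots per slab, that it had $n$ objects after the previous flush, and that it has $n'$ objects now. We change its number of slabs from $\lceil n/k\rceil$ to $\lceil n'/k\rceil$, by deleting its last slabs or inserting new ones. Across all classes, slab deletions are performed before slab insertions, in a fixed order. We then move the objects that were in the buffer, or in slots numbered above $n'$, into the free slots among the first $n'$.

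\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that memory suffices. Let $L_{\mathrm c}$ and $L_{\mathrm f}$ be the current masses of the coarse and fine objects. The fine mass at the previous flush was at most $L_{\mathrm f}+2b$. By \eqref{eq:slab} and \eqref{eq:oneslab}, the fine slabs have total length
\[
W\le(1+3/Q)(L_{\mathrm f}+2b)+2P\le M.
\]
This also holds during a flush, because deletions come first. Thus Proposition~\ref{prop:lending} applies. The coarse slabs have total length at most $(1+3/Q)L_{\mathrm c}+\Lambda QP$. Altogether, the buffer and the pages in use have length at most
\begin{equation}\label{eq:space}
\lceil2b\rceil+(1+3/Q)(L+2b)+2P+\Lambda QP+\frac{6M}{Q}\le L+\frac{17M}{Q}\le M.
\end{equation}

We turn to overhead. A coarse update always has overhead at most $3$. A fine update of size $s$ has overhead $1$ unless it causes a flush, which happens with probability $s/b\le\theta/b\le2^{-\lambda}$. This proves the high-probability claim.

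For the expectation, condition on the starting value of the batch timer. This fixes the batches, and hence the sequence of slab insertions and deletions. That sequence is therefore oblivious to the randomness of the lending allocator. Consider one flush, and a class with rounded size $u$ that received $t$ updates in the batch. At most $t$ of its objects are assigned new slots. Its slabs have length at most $2ku$, and at most $t/k+1$ of them are inserted or deleted. The sum of $tu$ over all classes is at most $4b$. So, by \eqref{eq:oneslab}, the slab updates of the flush have total size at most $8b+2P$. By Proposition~\ref{prop:lending}, the flush moves expected mass $O(b+h)=O(b)$.

This bound holds for every starting value of the batch timer. The expected overhead of a fine update is therefore $1+\frac sb\cdot\frac{O(b)}s=O(1)$.
\end{proof}

Following \cite{FKSW24}, call an allocator \defn{resizable} if it always keeps the objects in the first $L+\epsilon M$ cells. Kuszmaul's allocator has this property, and we can add it without affecting the expected overhead.

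\begin{corollary}
For objects of size at most $c\epsilon^3M/\log\epsilon^{-1}$, there is a resizable allocator with expected overhead $O(1)$ on every update.
\end{corollary}

\begin{proof}
Take $\lambda=\log\epsilon^{-1}$, and always give a new page the leftmost free address. Keep one more timer with period $b$, which every update advances by its size. When it rings, move the rightmost pages into the gaps until the pages in use form a prefix.

Between rings, $L$ varies by at most $2b$. By \eqref{eq:space}, the last page in use thus ends by address $L+19M/Q\le L+\epsilon M$. After a compaction, the buffer and the pages form a prefix of length at least $L$, and only pages from beyond this prefix have moved. So a compaction moves mass at most $19M/Q=O(b)$. An update of size $s$ causes one with probability $s/b$.
\end{proof}

\section{Worst-Case Bounds for Power-of-Two Sizes}\label{sec:potential}

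We now begin the proof of Theorem~\ref{thm:det}. A \defn{frame} of length $2^j$ is an interval $[a2^j,(a+1)2^j)$ inside memory, where $a$ is an integer. Any two frames are nested or disjoint.

\begin{lemma}[Placement Lemma]\label{lem:place}
Consider a set of items with power-of-two sizes and total mass $M-F$, where $F>0$. Suppose that all but one of them occupy disjoint frames, and that the remaining item has size $s$. Then all of the items can be put in disjoint frames by moving mass at most $(1+\ln(M/F))s$, counting the remaining item itself.
\end{lemma}

\begin{proof}
Let $m_i$ be the mass of the items of size $2^i$, and define
\[
w_j=F+\sum_{i<j}m_i,\qquad \phi_j=1+\ln(w_j/F).
\]
Give each item of size $2^j$ the \defn{price} $\phi_j2^j$. Prices do not depend on where the items are. Since $w_0=F$ and $w_{i+1}=w_i+m_i$, the items of size less than $2^j$ have total price
\begin{equation}\label{eq:price}
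\sum_{i<j}m_i\phi_i\le\int_F^{w_j}\bigl(1+\ln(x/F)\bigr)\,dx=w_j\ln(w_j/F)=w_j(\phi_j-1).
\end{equation}

We prove the following by induction on $j$: if any subset of the items occupies disjoint frames, then one more item $x$ of size $2^j$ can be added by moving mass at most its price. This implies the lemma, since $w_j\le M$.

Call a frame of length $2^j$ \emph{available} if it is not contained in a placed item. The frames of length $2^j$ cover more than $M-2^j$ cells. The items of size at least $2^j$ have mass $M-w_j$, and one of them, $x$, is not placed. So the available frames cover more than $w_j$ cells. By \eqref{eq:price}, one of them contains items of total price at most $(\phi_j-1)2^j$. Lift these items out, put $x$ in the frame, and add the lifted items back one at a time. They are smaller than $x$, so the inductive hypothesis applies. The total mass moved is at most $2^j+(\phi_j-1)2^j=\phi_j2^j$.
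\end{proof}

The lemma needs no invariant other than alignment, so a deletion does not have to move anything.

\begin{corollary}
If all sizes are powers of two, then there is a deterministic allocator with overhead at most $1+\ln\epsilon^{-1}$ on every update.
\end{corollary}

\section{Deamortizing the Slabs}\label{sec:deamortize}

For general sizes, we would like to place slabs using Lemma~\ref{lem:place}. However, a slab is at least $Q$ times larger than the object whose insertion requires it. We therefore clear space for each slab in advance, over many insertions.

\subsection{Data Structure Description}

Let $P_0$ be the largest power of two that is at most $M/(Q^2\log Q)$, and let $P_i=P_0/Q^i$. Under the hypothesis of Theorem~\ref{thm:det}, every object has size at most $P_1$. For each $i\ge0$ with $P_{i+1}\ge1$, \defn{band} $i$ consists of the objects with sizes in $(P_{i+2},P_{i+1}]$. A band has at most $\kappa=Q\log Q$ classes.

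\paragraph{Blocks.}
The allocator maintains a family of frames, called \defn{blocks}. Band $i$ owns:
\begin{itemize}
\item some \defn{pages} of length $P_i$, each of which is either a slab for one of its classes or a \defn{spare};
\item a \defn{site} $A_i$ of length $P_i$, which it is clearing in order to obtain another page;
\item at times, a second site $B_i$ of length $P_{i+1}$.
\end{itemize}
A page contains no other block. A site may contain strictly shorter blocks, and the maximal ones are its \defn{children}. A block that lies in no other block is a \defn{root}. When a block is moved, everything inside it moves with it.

We use two primitives. To \defn{start} a site, we choose a frame of the right length that is not contained in any block. The roots inside the frame become its children, and nothing moves. To \defn{evict} a child from a site, we lift the child out and make it a root, by applying Lemma~\ref{lem:place} to it and the current roots. Neither primitive puts a block inside an existing site.

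\paragraph{Jobs.}
Band $i$ is always in the middle of a \defn{job}, which consists of \defn{steps}. To \defn{sweep} a frame of length $P_{i+1}$ within a site, the job takes $Q$ steps. Each step evicts the children in the next subinterval of length $P_{i+2}$, if there are any. The full job is as follows.
\begin{enumerate}
\item Start $A_i$ in a frame that does not contain $A_{i+1}$.
\item For each of the $Q$ frames $I$ of length $P_{i+1}$ in $A_i$, in turn:
\begin{enumerate}
\item If $I$ is not a block, sweep it.
\item Otherwise $I$ is a page $p$ of band $i+1$. Start $B_i$ and sweep it. Then copy $p$ into $B_i$ in $Q$ steps: step $t$ moves each object whose starting offset in $p$ lies in $[(t-1)P_{i+2},tP_{i+2})$ to the same offset in $B_i$. Afterwards $B_i$ becomes the page $p$, and $I$ ceases to be a block.
\end{enumerate}
\item Make $A_i$ a spare page of band $i$, and begin the next job.
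\end{enumerate}
We pad each job with empty steps so that it has exactly $2Q^2$ steps.

During case (b), the page $p$ is \defn{pinned}, meaning that it may not be released. Band $i+1$ may otherwise use it as usual. After $t$ copying steps, an object with starting offset less than $tP_{i+2}$ is stored in $B_i$, and any other object is stored in $I$.

\paragraph{Insertions and deletions.}
Let $L_i$ be the mass of band $i$, and let $N_i$ be its number of pages. By \eqref{eq:slab}, the band needs at most
\[
d_i=(1+3/Q)L_i/P_i+\kappa
\]
slabs. Initially, each band has $\kappa+1$ spare pages, laid out from address $0$ in order of decreasing length, and each band begins a job.

To insert an object of size $s$ into band $i$, we perform $\lceil4s/P_{i+2}\rceil$ job steps for the band. We then store the object in the slabs of its class, using a spare page if a new slab is needed. To delete an object, we remove it from the slabs of its class as usual, and an emptied slab becomes a spare. After either operation, we release unpinned spare pages of band $i$ for as long as $N_i>d_i+3$.

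\subsection{Proof of Theorem~\ref{thm:det}}

We verify the following three claims together, by induction over time.

\paragraph{There are enough pages.}
Let $f_i\in[0,1)$ be the completed fraction of band $i$'s current job. We claim that, between updates,
\begin{equation}\label{eq:pages}
N_i+f_i\ge d_i+1\qquad\text{and}\qquad N_i\le d_i+3.
\end{equation}
Both hold initially. The steps of an insertion increase $N_i+f_i$ by at least $4s/(2Q^2P_{i+2})=2s/P_i$, which is at least the increase in $d_i$. Hence $N_i>d_i$ when the object is stored, and a spare is available if one is needed. A deletion only decreases $d_i$. If $N_i>d_i+3$, then there are more than three spares, of which at most one is pinned, and releasing a spare leaves $N_i>d_i+2$. This proves \eqref{eq:pages}. An insertion performs at most $4Q\le2Q^2$ steps, so it completes at most one job. Thus $N_i\le d_i+4$ during its steps.

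\paragraph{There is enough space.}
Since $\kappa P_0\le M/Q$, the lengths of all of the blocks sum to at most
\[
\sum_i(d_i+6)P_i\le(1+3/Q)L+2(\kappa+6)P_0\le L+\frac{7M}{Q}\le(1-\epsilon/2)M.
\]
So every eviction applies Lemma~\ref{lem:place} with $F\ge\epsilon M/2$. Moreover, for any site length $\ell\le P_0$, the frames of length $\ell$ that are not contained in a block cover at least $\epsilon M/2-\ell\ge2\ell$ cells. There are thus at least two such frames. Hence a site can always be started, and $A_i$ can be chosen so that it does not contain $A_{i+1}$.

\paragraph{Jobs clear their sites.}
The blocks of length $P_{i+1}$ are the pages of band $i+1$ and the sites $A_{i+1}$ and $B_i$. When $A_i$ is started, it does not contain $A_{i+1}$, and $B_i$ does not exist. No block enters a site after the site is started. So every block of length $P_{i+1}$ inside $A_i$ is a page, as case (b) asserts. Every other child of $A_i$, and every child of $B_i$, has length at most $P_{i+2}$, and so lies within a single subinterval of a sweep. Since nothing enters a site, a swept frame stays free of blocks. Therefore $B_i$ is empty when copying begins, and $A_i$ is empty when the job ends. None of this is affected if another band moves these blocks in the meantime, because blocks move together with their contents.

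\paragraph{Bounding the overhead.}
A sweeping step of band $i$ evicts blocks of total length at most $P_{i+2}$. By Lemma~\ref{lem:place}, it moves mass at most $(1+\ln(2/\epsilon))P_{i+2}$. A copying step moves mass at most $2P_{i+2}$, because objects of band $i+1$ have size at most $P_{i+2}$. An object of band $i$ has size $s>P_{i+2}$, so its insertion performs at most $5s/P_{i+2}$ steps, and moves mass $O(s\log\epsilon^{-1})$. A deletion moves at most one other object, which belongs to the same class, so it has overhead at most $3$. This completes the proof. \qed

\section{Conclusion}

For unrestricted sizes, memory reallocation requires logarithmic overhead in expectation and polynomial overhead with high probability \cite{Jin26}. For tiny objects, constant overhead is possible in both senses, and logarithmic overhead is possible in the worst case.

We leave three questions open. (i) Is constant overhead possible for tiny objects in the worst case? We have no lower bound to match Theorem~\ref{thm:det}. The obstacle to deamortizing the lending allocator is that a rebuild may move objects much larger than those whose updates paid for it. (ii) How large can objects be before constant expected overhead becomes impossible? Our proof reaches size $\Theta(\epsilon^3M/\log\epsilon^{-1})$, whereas resizable allocators need logarithmic overhead at size $\Theta(\epsilon^{1/2}M)$ \cite{FKSW24}. (iii) Can the allocators be implemented with running time proportional to the mass that they move?

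\end{document}
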